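\documentclass[a4paper,USenglish,cleveref,autoref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MST}{\mathrm{MST}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Tt}{\widetilde{\Theta}}
\newcommand{\lge}{\log\frac{1}{\eps}}
\newtheorem{question}[theorem]{Question}

\title{Light Euclidean Emulators: The Power and the Limits of Steiner Points}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Computational geometry}
\keywords{Geometric spanner, emulator, Steiner point, lightness, sparsity}

\begin{document}
\maketitle

\begin{abstract}
Steiner points can reduce the worst-case lightness of $(1+\eps)$-spanners in $\R^d$, but not below $\Omega(\eps^{-d/2})$. In the plane, Bhore and T\'oth attained this bound. The lower bound assumes that the Steiner points lie in the ambient space. We study \emph{emulators}, in which the extra vertices and the edge weights are arbitrary.

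We show that every finite set in $\R^3$ or $\R^4$ has a $(1+\eps)$-emulator of lightness $\Ot(\eps^{-1})$, and that lightness $\Omega(\eps^{-1})$ is necessary already in the plane. For all $d\geq 4$ we obtain lightness $\Ot(\eps^{-(d-2)/2})$, a factor of about $1/\eps$ below the lower bound for Steiner spanners. We also prove that no use of Steiner points removes the dimension from the exponent: some sets in $\R^d$ require both sparsity and lightness $\eps^{-\Omega(d)}$. Finally, for Euclidean sets of \emph{intrinsic} dimension $d\geq 2$ we determine both exponents. The optimal sparsity is $\Tt(\eps^{-d/2})$ and the optimal lightness is $\Tt(\eps^{-1}+\eps^{-(d-1)/2})$. None of the upper bounds on lightness or sparsity depends on the number of points or on their spread.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $S$ be a finite set in a Euclidean space. A \emph{$(1+\eps)$-spanner} for $S$ is a graph with vertex set $S$ and Euclidean edge weights in which any two points are joined by a path at most $1+\eps$ times as long as their distance. Its cost is usually measured in two ways. The \emph{sparsity} is the number of edges divided by $|S|$, and the \emph{lightness} is the total weight divided by the weight of a minimum spanning tree $\MST(S)$.

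In $\R^d$, both can be bounded in terms of $\eps$ and $d$ alone~\cite{NS07}. Rao and Smith~\cite{RS98} used this fact in their approximation scheme for the traveling salesman problem, and asked for the best exponent of $1/\eps$. Le and Solomon~\cite{LS19} showed that the optimal sparsity is $\Theta(\eps^{1-d})$ and the optimal lightness is $\Tt(\eps^{-d})$. Throughout, $d$ is a constant, and a tilde hides factors polylogarithmic in $1/\eps$.

\subparagraph{Steiner Spanners.}
A \emph{Steiner spanner} may use additional points of the ambient space as vertices. This roughly halves both exponents. The optimal sparsity becomes $\Tt(\eps^{(1-d)/2})$~\cite{LS19,BT22}. The lightness is $\Omega(\eps^{-d/2})$ in the worst case~\cite{BT22}, and Le and Solomon achieved $\Ot(\eps^{-(d+1)/2})$ for $d\geq 3$~\cite{LS21}; see also~\cite{LS20}. Bhore and T\'oth~\cite{BT21} proved the optimal bound $O(\eps^{-1})$ in the plane, and asked whether $O(\eps^{-d/2})$ holds in every dimension.

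The lower bounds in this line of work are geometric. A nearly shortest path stays in a thin ellipsoid, so paths in different directions can share very little. This argument restricts where Steiner points can be placed. It does not show that a heavy graph is needed to \emph{represent} Euclidean distances.

\subparagraph{Emulators.}
A \emph{$(1+\eps)$-emulator} for $S$ is any undirected graph $H$ with positive edge weights and $S\subset V(H)$ such that
\[
\|st\|\leq d_H(s,t)\leq (1+\eps)\|st\| \qquad\text{for all } s,t\in S.
\]
Emulators are also called spanners with non-metric Steiner points. Their sparsity and lightness are defined as above. Every Steiner spanner is an emulator, and an emulator can replace a spanner whenever only the distances in the graph matter. The ultimate value of Steiner points is therefore captured by the following question.

\begin{question}\label{q:main}
How light, and how sparse, can $(1+\eps)$-emulators of Euclidean point sets be? In particular, can the exponent of $1/\eps$ be made independent of the dimension?
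\end{question}

\subparagraph{Related Previous Work.}
The two kinds of Steiner points are known to differ for a single source. Shallow-light trees with root-stretch $1+\eps$ have optimal lightness $\Theta(\eps^{-1/2})$ with geometric Steiner points~\cite{Sol15,FKT26}, while Elkin and Solomon~\cite{ES15} achieved $O(\lge)$ with arbitrary ones. They also differ when the dimension grows with $n=|S|$. Andoni and Zhang~\cite{AZ23} constructed emulators with $n^{2-\Omega(\eps^3)}$ edges in a regime where Steiner spanners need nearly $n^2$ edges. Nearly matching bounds $n^{2-\Theta(\eps)}$ have since been obtained for directed emulators; see the account by Krauthgamer and Petruschka~\cite[Section~1.2]{KP26}. For spanners in general doubling metrics, see~\cite{BLW19,La25}. In constant dimension, we know of no published bound on the lightness of emulators beyond those inherited from Steiner spanners, and of no polynomial lower bound on their sparsity.

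\subparagraph{Our Contribution.}
We first determine the optimal lightness, up to logarithmic factors, in dimensions two, three and four.

\begin{theorem}\label{thm:light}
For every $d\geq 2$ and $\eps\in(0,\frac12)$, every finite set $S\subset\R^d$ has a $(1+\eps)$-emulator of lightness $\Ot(\eps^{-1}+\eps^{-(d-2)/2})$. There is a finite set $S\subset\R^2$ for which every $(1+\eps)$-emulator has lightness $\Omega(\eps^{-1})$.
\end{theorem}

For $d\leq 4$, the upper bound is $O(\eps^{-1}\log^3\frac1\eps)$. Thus the planar bound of~\cite{BT21} is optimal among all graphs, and it persists, up to logarithms, in $\R^3$ and $\R^4$. In every dimension $d\geq 3$, our emulators are polynomially lighter than the worst-case lower bound for Steiner spanners; see Table~\ref{tab}.

\begin{table}[h]
\centering
\caption{Worst-case lightness. The last column is new, except for the upper bound in the plane.}\label{tab}
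\begin{tabular}{llll}
\hline
 & Spanners & Steiner spanners & Emulators\\
\hline
$\R^2$ & $\Tt(\eps^{-2})$ & $\Theta(\eps^{-1})$ & $\Theta(\eps^{-1})$\\
$\R^3$ & $\Tt(\eps^{-3})$ & $\Omega(\eps^{-3/2})$, $\Ot(\eps^{-2})$ & $\Tt(\eps^{-1})$\\
$\R^4$ & $\Tt(\eps^{-4})$ & $\Omega(\eps^{-2})$, $\Ot(\eps^{-5/2})$ & $\Tt(\eps^{-1})$\\
$\R^d$, $d\geq5$ & $\Tt(\eps^{-d})$ & $\Omega(\eps^{-d/2})$, $\Ot(\eps^{-(d+1)/2})$ & $\eps^{-\Omega(d)}$, $\Ot(\eps^{-(d-2)/2})$\\
\hline
\end{tabular}
\end{table}

Our second result answers the last part of Question~\ref{q:main} in the negative.

\begin{theorem}\label{thm:curse}
Let $d\geq 5$ and $m=\lfloor (d-1)/4\rfloor$. For every $\eps\in(0,\frac12)$ there are arbitrarily large finite sets in $\R^d$ for which every $(1+\eps)$-emulator has sparsity $\Omega(\eps^{-m/4})$ and lightness $\Omega(\eps^{-(m-2)/4})$.
\end{theorem}

The exponents in Theorems~\ref{thm:light} and~\ref{thm:curse} do not match for $d\geq5$. We close this gap when dimension is measured intrinsically. A set is \emph{$\rho$-separated} if its pairwise distances are at least $\rho$. A subset of a Euclidean space of any dimension is \emph{$(K,d)$-homogeneous} if, for all $0<\rho\leq R$, its $\rho$-separated subsets have at most $K(R/\rho)^d$ points in any ball of radius $R$. This is the finite form of having Assouad dimension at most $d$. Every subset of $\R^d$ is $(3^d,d)$-homogeneous.

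\begin{theorem}\label{thm:intrinsic}
Let $d\geq2$ be an integer, and let $K$ be a constant that is sufficiently large in terms of $d$. Over all finite $(K,d)$-homogeneous Euclidean sets, the worst-case optimal sparsity of a $(1+\eps)$-emulator is $\Tt(\eps^{-d/2})$, and the worst-case optimal lightness is $\Tt(\eps^{-1}+\eps^{-(d-1)/2})$.
\end{theorem}

The upper bound on sparsity uses geometric Steiner points only. So, for these sets, arbitrary Steiner points give no further gain in the worst-case sparsity exponent. Our results concern emulators, and do not answer the question of~\cite{BT21} about Steiner spanners.

\subparagraph{Outline.}
Section~\ref{sec:pre} collects basic tools. In Section~\ref{sec:gadgets} we build two gadgets for a single distance scale. The main one routes each pair through a sequence of ever narrower tubes, while gradually forgetting the exact positions of its endpoints. This exchange of resolutions is borrowed from butterfly algorithms for oscillatory integrals~\cite{CDY09}. The new point is that the many edges deep in the network can be very short without creating shortcuts.

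Sections~\ref{sec:redux} and~\ref{sec:scale} combine the scales. We maintain a tree that runs close to $S$, and pay for each gadget by shortening the tree. Such charging goes back to Jones~\cite{Jones90}, and is used with widely spaced scales in the analysis of light spanners~\cite{BLW19,LS19}.

Section~\ref{sec:LB} proves the lower bounds. Two of them rest on a weighted, undirected version of Nechiporuk's argument for biclique-free matrices~\cite{Nech69}. For Theorem~\ref{thm:curse} we apply it to Elekes's point-line configuration~\cite{Ele02} over a totally real number field. Goh and Hatami~\cite{GH26} recently used such configurations in communication complexity.

\section{Preliminaries}\label{sec:pre}

We write $\|G\|$ for the weight of a graph or path $G$, and $d_G$ for its shortest-path metric. An edge is regarded as an interval, which may be subdivided at any point. We assume that $\eps$ is smaller than a suitable constant. Hidden constants depend only on $d$ and $K$.

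\subparagraph{Dominating Graphs.}
Some vertices of our graphs, the \emph{terminals}, are points of the Euclidean space. A graph $G$ is \emph{dominating} if $d_G(x,y)\geq\|xy\|$ for all terminals $x,y$. A \emph{geometric graph}, whose edges are line segments and whose vertices are all terminals, is dominating. If several dominating graphs are glued together at equal terminals, the result is dominating: cut a path at its terminals and apply the triangle inequality. All unions below are formed in this way.

\subparagraph{Net Hierarchies.}
A \emph{net hierarchy with base $\rho$} for a finite set $Q$ is a sequence $Q=N_0\supset N_1\supset\cdots$, where $N_i$ is a maximal $\rho2^i$-separated subset of $N_{i-1}$. The \emph{parent} of a point of $N_{i-1}$ is a nearest point of $N_i$. Iterating, every $x\in Q$ has an \emph{ancestor} $x_i\in N_i$, where $x_0=x$ and $\|xx_i\|<\rho2^{i+1}$. The points with a common ancestor in $N_i$ form a \emph{cell of level $i$}. Its diameter is less than $\rho2^{i+2}$.

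\subparagraph{Small Detours.}
We use the following estimate several times.

\begin{lemma}\label{lem:detour}
Let $x$ and $y$ be within distance $\delta$ of a line, and let $m$ be a point of the line between their orthogonal projections. If $\|xm\|,\|my\|\geq t$, then $\|xm\|+\|my\|\leq\|xy\|+2\delta^2/t$.
\end{lemma}
\begin{proof}
Let $x'$ and $y'$ be the projections. Since $\|xm\|^2-\|x'm\|^2\leq\delta^2$, we have $\|xm\|\leq\|x'm\|+\delta^2/t$, and similarly for $y$. Moreover, $\|x'm\|+\|my'\|=\|x'y'\|\leq\|xy\|$.
\end{proof}

\subparagraph{Shallow-Light Trees.}
The next lemma is a variant of the construction of Elkin and Solomon~\cite{ES15}. We include the short proof.

\begin{lemma}\label{lem:slt}
Let $\gamma$ be a polygonal path of length at most $\frac1{10}$, and let $s$ be a point whose distance from $\gamma$ is at least $\frac15$ and at most $O(1)$. There is a dominating tree of weight $O(\lge)$, whose terminals are $s$ and some points of $\gamma$, with the following properties. Every point of $\gamma$ is within distance $\eps$ of a terminal along $\gamma$, and the distance in the tree from $s$ to each terminal $t$ is $\|st\|$.
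\end{lemma}
\begin{proof}
Bisect $\gamma$ recursively until the pieces have length at most $\eps$. Root the tree at $s$. For every piece $I$ in the recursion, create a vertex at depth $g(I)=\min_{z\in I}\|sz\|-\|I\|>0$. Attach the vertex of $\gamma$ to $s$, and every other vertex to the vertex of its parent piece. If $I'$ is a half of $I$, then the edge between them has weight $g(I')-g(I)\in[\frac12\|I\|,\frac32\|I\|]$. For each final piece $I$, attach its initial point $t$ by an edge of weight $\|st\|-g(I)\in[\|I\|,2\|I\|]$.

Each of the $O(\lge)$ levels has weight $O(1)$. If $I$ is the lowest common ancestor of two terminals $t$ and $t'$, their distance in the tree is $\|st\|+\|st'\|-2g(I)\geq2\|I\|\geq\|tt'\|$.
\end{proof}

\subparagraph{Two Settings at Once.}
In Sections~\ref{sec:gadgets}--\ref{sec:scale}, either $S\subset\R^d$ and $\nu=d-1$, or $S$ is $(K,d)$-homogeneous and $\nu=d$. We put
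\[
\Lambda=\eps^{-1}\lge+\eps^{-(\nu-1)/2}.
\]
In both settings we have a \emph{packing bound}: if $4\eps\leq\rho\leq R$, then a $\rho$-separated set of points, each within distance $\eps$ of $S$, has $O((R/\rho)^d)$ points in any ball of radius $R$.

\section{Gadgets for a Single Scale}\label{sec:gadgets}

We construct two gadgets for pairs at distance $\Theta(1)$. The first is cheap when the points lie on a nearly straight path. The second handles arbitrary sets.

\subsection{Nearly Straight Paths}

The \emph{excess} of a path is its length minus the distance between its endpoints. By the triangle inequality, the excess of a subpath is at most that of the whole path.

\begin{lemma}\label{lem:straight}
Let $\gamma$ be a polygonal path of length $O(1)$ and excess $\xi\in[\eps,1]$. There is a dominating graph $G$ of weight $O(\frac{\xi}{\eps}\lge)$ such that $d_{\gamma\cup G}(x,y)\leq\|xy\|+O(\eps)$ for all $x,y\in\gamma$ with $\|xy\|\geq1$.
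\end{lemma}
\begin{proof}
Parametrize $\gamma$ by arc length. Let $e$ be the unit vector from its first point towards its last (any unit vector if they coincide), and write $v^\perp$ for the component of $v$ orthogonal to $e$. We have $\int(1-\langle\gamma',e\rangle)=\xi$ and $\|\gamma'^\perp\|^2\leq2(1-\langle\gamma',e\rangle)$. The Cauchy--Schwarz inequality gives $\int\|\gamma'^\perp\|=O(\sqrt\xi)$.

Let $k=\lceil\sqrt{\xi/\eps}\,\rceil$. Cut $\gamma$ into $O(k)$ pieces, each of length at most $1/(10k)$ and with $\int\|\gamma'^\perp\|\leq\sqrt\eps$. For any two pieces whose initial points $a,b$ satisfy $\|ab\|\geq\frac45$, connect the midpoint of $ab$ to both pieces by Lemma~\ref{lem:slt}. The total weight is $O(k^2\lge)$.

Let $\|xy\|\geq1$, and let $a,b$ be the initial points of the pieces that contain $x,y$. Then $\|ab\|\geq\frac45$. The sine of the angle between $e$ and the line $ab$ is $\|(b-a)^\perp\|/\|ab\|=O(\sqrt\xi)$. Hence $x$ is within distance $\sqrt\eps+O(\sqrt\xi/k)=O(\sqrt\eps)$ of this line, and so is $y$. By Lemma~\ref{lem:detour}, the route through the midpoint of $ab$ has length $\|xy\|+O(\eps)$.
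\end{proof}

\subsection{A Butterfly of Tubes}

\begin{lemma}\label{lem:butterfly}
Let $\Delta>0$, and let $Q$ be a set of $O(\Delta/\eps)$ points, each within distance $\eps$ of $S$. Assume that for all $\rho\in[\eps,1]$, every $\rho$-separated subset of $Q$ has $O(\Delta/\rho)$ points. Then there is a dominating graph $G$ with terminal set $Q$ and weight $O(\Lambda\Delta)$ such that $d_G(x,y)\leq\|xy\|+O(\eps\lge)$ for all $x,y\in Q$ with $\frac12\leq\|xy\|\leq6$.
\end{lemma}
\begin{proof}
Fix a sufficiently small constant $\kappa>0$ and a net hierarchy $(N_i)$ for $Q$ with base $\eps$. Let $g$ be the largest integer with $\eps2^{g+2}\leq\kappa$, and let $h=\lfloor\log_4\frac1\eps\rfloor\leq g$.

We build one graph for each pair $A,B$ of cells of level $g$ for which some pair in $A\times B$ is at distance in $[\frac12,6]$. By the packing bound, each cell occurs in $O(1)$ such pairs. Fix $A$ and $B$, and let $a\in A$ and $b\in B$ be their points in $N_g$. Both cells have diameter at most $\kappa$, and $\frac13\leq\|ab\|\leq7$.

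\smallskip\noindent\emph{Tubes.}
We construct successively finer partitions of $A\times B$, indexed by $j=0,\ldots,h$. The parts of the $j$th partition are the \emph{tubes of depth $j$}. The only tube of depth $0$ is $A\times B$. Each tube $\tau$ has an \emph{axis} $\ell_\tau$, and the axis of $A\times B$ is the line $ab$. We require two properties, with a constant $c=O(\kappa)$ and $\delta_j=c2^{-j}$.
\begin{enumerate}[(a)]
\item If $(x,y)\in\tau$ and $\tau$ has depth $j$, then $x$ and $y$ are within distance $\delta_j$ of $\ell_\tau$.
\item For every $z\in A\cup B$, only $O(2^{j\nu})$ tubes of depth $j$ contain a pair with a member within distance $2^{-j}$ of $z$.
\end{enumerate}
If $S$ is $(K,d)$-homogeneous, the tubes of depth $j$ are the products of two cells of level $g-j$, and the axis passes through their two points in $N_{g-j}$. Property~(a) holds with $c=\kappa$. By the packing bound, a ball of radius $2^{-j}$ meets $O(1)$ of these cells, and $A\cup B$ consists of $O(2^{jd})$ of them. This gives~(b).

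If $S\subset\R^d$, describe the line $xy$ by its intersections $u,v\in\R^{d-1}$ with the hyperplanes orthogonal to $ab$ through $a$ and $b$. All points $(u,v)$ lie in a cube of side $O(\kappa)$. The tubes of depth $j\geq1$ correspond to its nonempty dyadic subcubes of depth $j$, and the axis is any of the lines in the subcube. Property~(a) is immediate. For~(b), suppose that $z\in A$. There are $2^{j(d-1)}$ choices for the subcube of $v$. Given this choice, a line passing within $2^{-j}$ of $z$ has $u$ determined up to $O(2^{-j})$, which leaves $O(1)$ choices. The case $z\in B$ is symmetric.

\smallskip\noindent\emph{Hubs.}
Let $m_0$ be the midpoint of $ab$; it is the \emph{hub} of $A\times B$. If $\tau$ has depth $j\geq1$ and parent $\sigma$, its hub $m_\tau$ is the orthogonal projection of $m_\sigma$ to $\ell_\tau$. We claim that
\begin{equation}\label{eq:drift}
\|m_\sigma m_\tau\|\leq3\delta_j.
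\end{equation}
By induction, $\|m_0m_\sigma\|\leq3c\leq\frac1{20}$. Take $(x,y)\in\tau$. The projections of $x$ and $y$ to $\ell_\sigma$ are within $\kappa+c$ of $a$ and $b$, so $m_\sigma$ lies between them. Hence $m_\sigma$ is within $\delta_{j-1}$ of a point of the segment $xy$, and this point is within $\delta_j$ of $\ell_\tau$. This proves~\eqref{eq:drift}. In particular, every hub is at distance at least $\frac1{10}$ from the convex hulls of $A$ and $B$.

Put $f_\tau(z)=\|zm_\tau\|-\|zm_\sigma\|$. The gradient of $f_\tau$ is the difference of two unit vectors. On each of the two convex hulls, its norm is at most $20\|m_\sigma m_\tau\|\leq60\delta_j$. As $\|zz_{j-1}\|\leq\eps2^j$, we obtain
\begin{equation}\label{eq:lip}
|f_\tau(z)-f_\tau(z_{j-1})|\leq60c\eps\qquad\text{for all }z\in A\cup B.
\end{equation}
Next, let $z$ be a member of a pair in $\tau$. Since $m_\sigma-m_\tau$ is orthogonal to $\ell_\tau$, property~(a) gives $|\langle z-m_\tau,m_\sigma-m_\tau\rangle|\leq3\delta_j^2$. So $\|zm_\sigma\|^2$ and $\|zm_\tau\|^2$ differ by at most $15\delta_j^2$, and
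\begin{equation}\label{eq:second}
|f_\tau(z)|\leq75\delta_j^2.
\end{equation}
This second-order estimate is what allows short edges.

\smallskip\noindent\emph{The graph.}
Let $w_j=4^{-j}/20$. For each $(x,y)\in A\times B$, let $\tau_0\supset\cdots\supset\tau_h$ be the tubes that contain it. Include the path
\[
x,\ (x_0,\tau_0),\ \ldots,\ (x_{h-1},\tau_{h-1}),\ \tau_h,\ (y_{h-1},\tau_{h-1}),\ \ldots,\ (y_0,\tau_0),\ y,
\]
where equal vertices and edges of different paths are identified. We also write $(x_h,\tau_h)$ or $(y_h,\tau_h)$ for the middle vertex $\tau_h$. For $z\in\{x,y\}$, the weights are as follows.
\begin{itemize}
\item The \emph{terminal edge} from $z$ to $(z_0,\tau_0)$ has weight $\|zm_0\|-\sum_{j=1}^hw_j\geq\frac1{12}$.
\item The edge of \emph{level $j$} from $(z_{j-1},\tau_{j-1})$ to $(z_j,\tau_j)$ has weight $w_j+f_{\tau_j}(z_{j-1})+60c\eps$.
\end{itemize}
Since $\eps\leq4^{-j}$ and $c$ is small, \eqref{eq:lip} and~\eqref{eq:second} show that every edge of level $j$ has weight in $[\frac34w_j,\frac54w_j]$.

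Consider any path that starts at a terminal $z$ and climbs through levels $1,\ldots,i$ to a vertex $(z_i,\tau)$. By~\eqref{eq:lip} and telescoping, its weight $W$ satisfies
\begin{equation}\label{eq:prefix}
0\leq W-\Big(\|zm_\tau\|-\sum_{i<j\leq h}w_j\Big)\leq120\,c\,i\,\eps.
\end{equation}
This holds whether or not $z$ is a member of a pair in $\tau$.

\smallskip\noindent\emph{Stretch analysis.}
By~\eqref{eq:prefix}, the path included for $(x,y)$ has weight at most $\|xm_{\tau_h}\|+\|m_{\tau_h}y\|+O(h\eps)$. By property~(a) and Lemma~\ref{lem:detour}, this is $\|xy\|+O(h\eps)$.

\smallskip\noindent\emph{Domination.}
A path between two distinct terminals of the same cell uses two terminal edges, so its weight exceeds $\kappa$. Now consider a simple path from $x\in A$ to $y\in B$. It crosses each of the $h$ levels on the side of $A$, and each of the $h$ levels on the side of $B$, an odd number of times. Let $i\geq0$ be maximal such that levels $1,\ldots,i$ are crossed exactly once on both sides.

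The path then begins by climbing from $x$ to some $(x_i,\tau)$, and ends by descending from some $(y_i,\tau')$ to $y$. In between, it uses only edges of levels greater than $i$. These do not change the ancestor of depth $i$ of the current tube, so $\tau=\tau'$. Put $\Sigma=\sum_{i<j\leq h}w_j$. By~\eqref{eq:prefix}, the two ends have total weight at least $\|xm_\tau\|+\|m_\tau y\|-2\Sigma\geq\|xy\|-2\Sigma$.

If $i=h$, we are done. Otherwise, the middle part crosses every level $j>i$ on both sides, and it crosses level $i+1$ at least two more times. Since $\Sigma\leq\frac43w_{i+1}$, its weight is at least $\frac32\Sigma+\frac32w_{i+1}\geq2\Sigma$. Hence the whole path has weight at least $\|xy\|$.

\smallskip\noindent\emph{Lightness analysis.}
The terminal edges have weight $O(|A|+|B|)$. An edge of level $j$ is determined by $z_{j-1}$ and $\tau_j$, where $\|zz_{j-1}\|\leq\eps2^j\leq2^{-j}$. By property~(b), there are $O(2^{j\nu}\,|N_{j-1}\cap(A\cup B)|)$ such edges, each of weight $O(4^{-j})$. We have $|N_j|=O(\Delta/(\eps2^j))$. Summing over all levels and all pairs of cells gives
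\[
\|G\|=O\Big(\frac{\Delta}{\eps}\sum_{j=0}^h2^{j(\nu-3)}\Big)=O(\Lambda\Delta).\qedhere
\]
\end{proof}

\section{Reduction to a Single Scale}\label{sec:redux}

Using Lemma~\ref{lem:butterfly} at every scale would give a bound that grows with the spread of $S$. The next lemma avoids this by charging the gadgets to a decrease in the weight of a tree. Here a \emph{geometric tree} is an abstract tree whose edges are realized as line segments; the segments may cross.

\begin{lemma}\label{lem:scale}
Let $r>0$, let $T$ be a geometric tree, and let $Q$ be a finite set of points of $T$, each within distance $\eps r$ of $S$. Then there are a dominating graph $G$ and a geometric tree $T'\subset T\cup G$ such that
\begin{enumerate}[(i)]
\item every point of $T$ is joined to $T'$ by a path in $T$ of length at most $121r$;
\item $\Delta=\|T\|-\|T'\|$ is nonnegative, and $\|G\|=O(\Lambda\Delta)$;
\item $d_{T\cup G}(a,b)\leq\|ab\|+O(\eps r\lge)$ for all $a,b\in Q$ with $r\leq\|ab\|\leq5r$.
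\end{enumerate}
\end{lemma}

We prove Lemma~\ref{lem:scale} in Section~\ref{sec:scale}. First we derive the upper bounds from it.

\begin{proof}[Proof of the upper bounds on lightness in Theorems~\ref{thm:light} and~\ref{thm:intrinsic}]
Consider the finitely many scales $r=2^i$ for which some distance in $S$ lies in $[2r,4r)$. Partition them by the residue of $i$ modulo $\lceil\log_2(122/\eps)\rceil$, and process each class separately, in increasing order.

We maintain a geometric tree $T$, contained in the graph built so far, and an \emph{anchor} $a(x)\in T$ for each $x\in S$. Before scale $r$ is processed, the graph contains a path of length at most $\eps r$ from $x$ to $a(x)$. Initially, the graph and $T$ are both $\MST(S)$, and $a(x)=x$.

At scale $r$, apply Lemma~\ref{lem:scale} to $T$ and the set of anchors. Add $G$ to the graph, replace $T$ by $T'$, and move the anchors to $T'$ along the paths in~(i). Each point is now within distance $122r$ of its anchor in the graph. The next scale in the class is at least $122r/\eps$, so the invariant is preserved.

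Let $H$ be the union of the graphs over all classes. It is dominating. If $2r\leq\|xy\|<4r$, then the anchors of $x$ and $y$ at scale $r$ are at distance between $r$ and $5r$. By~(iii), $d_H(x,y)\leq(1+O(\eps\lge))\|xy\|$. Within one class, the values $\Delta$ sum to at most $\|\MST(S)\|$. By~(ii), $\|H\|=O(\Lambda\lge)\cdot\|\MST(S)\|$. Replacing $\eps$ by a small multiple of $\eps/\lge$ yields stretch $1+\eps$ and lightness $\Ot(\eps^{-1}+\eps^{-(\nu-1)/2})$.
\end{proof}

The bound on sparsity is much simpler. It adapts to homogeneous sets the idea from~\cite{LS19} of routing through Steiner points at spacing about $\sqrt\eps$.

\begin{proof}[Proof of the upper bound on sparsity in Theorem~\ref{thm:intrinsic}]
Assume that $\eps=4^{-h}$, and scale $S$ so that its minimum distance is $4^h$. Take a net hierarchy with base $1$, and join each point to its parent whenever they differ. These $|S|-1$ edges contain a path of length less than $2^{j+1}$ from $x$ to $x_j$, for all $x$ and $j$.

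For every pair with $2^i\leq\|xy\|<2^{i+1}$, join $x'=x_{i-2h}$ and $y'=y_{i-2h}$ by segments to the midpoint of $x_{i-h}y_{i-h}$. By Lemma~\ref{lem:detour}, the stretch is $1+O(\eps)$. Given $i$ and $x'$, the point $x_{i-h}$ is determined, and there are $O(\eps^{-d/2})$ choices for $y_{i-h}$.

It remains to count the pairs $(i,x')$ that occur. For each of them, there is a point $y'\in N_{i-2h}$ with $0<\|x'y'\|\leq2^{i+2}$. If $x'\in N_{i+4}$, then $y'\notin N_{i+4}$, and distinct such points $x'$ have distinct partners $y'$. So at most $2|N_{i-2h}\setminus N_{i+4}|$ points $x'$ occur for a given $i$. The sum over all $i$ is $O(h|S|)$. The graph has $O(|S|\,\eps^{-d/2}\lge)$ edges, and rescaling $\eps$ completes the proof.
\end{proof}

\section{Construction for a Single Scale}\label{sec:scale}

In this section we prove Lemma~\ref{lem:scale}. Assume that $r=1$. We may also assume that two points of $Q$ are at distance at least $1$; otherwise take $T'=T$ and let $G$ be empty.

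\subsection{Shortening the Tree}

\subparagraph{Pruning.}
Root $T$ anywhere. The \emph{core} $T_0$ consists of the root and all points of $T$ that have a descendant at tree distance $1$. It is a subtree. Let $\pi(z)$ be the lowest ancestor of $z$ in the core; then $d_T(z,\pi(z))\leq1$. Put $\Delta_0=\|T\|-\|T_0\|$. Some point is at tree distance at least $\frac12$ from the root, so $\Delta_0\geq\frac12$.

Call the root, the leaves and the branch points of $T_0$ its \emph{nodes}. They cut $T_0$ into paths, which we call \emph{strands}. Below each leaf of $T_0$ other than the root, a path of length $1$ was pruned, and these paths are disjoint. Hence there are $O(\Delta_0)$ nodes and strands.

We now describe two ways to shorten the core.

\subparagraph{Bridging.}
A \emph{bridge} is a pair $p,q\in T_0$ with $\|pq\|\leq15$ such that the closed balls of radius $30$ around $p$ and $q$, in the metric of $T_0$, are disjoint and contain no node. Each of these balls is the union of two \emph{arms}, which are paths of length $30$. Choose a maximal family of bridges whose balls are pairwise disjoint, and let $k$ be its size.

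Add the $k$ segments $pq$ to $T_0$. Deleting the interiors of all arms would leave a forest, since each new segment would be a component by itself. Restore arms until this forest becomes a tree, and call the result $T_1$. Exactly $k$ arms are left out, because we added $k$ edges to a tree. Therefore
\[
\Delta_1:=\|T\|-\|T_1\|\geq\Delta_0+15k,
\]
and the new segments have weight at most $\Delta_1$.

\subparagraph{Straightening.}
Cut each strand into \emph{links} of length $60$, the last of which may be shorter. A \emph{window} is the union of two consecutive links of a strand, or an entire strand that has only one link. The windows fall into two classes, each with pairwise disjoint interiors.

Let $e(I)$ be the excess of a window $I$. Among the windows with $e(I)\geq\eps/2$, choose the class with the larger total excess. Replace each of these windows by the segment between its endpoints, and call the resulting tree $T_2$. Then
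\[
\Delta_2:=\|T\|-\|T_2\|\geq\Delta_0+\frac12\sum_{I:\,e(I)\geq\eps/2}e(I).
\]
Each new segment has length at most $120$ and saves at least $\eps/2$, so the new segments have weight $O(\Delta_2/\eps)$.

Let $T'$ be the lighter of $T_1$ and $T_2$, so that $\Delta=\max(\Delta_1,\Delta_2)$. Put its new segments into $G$. Property~(i) holds, since only pruned parts and arms or windows were removed.

\subsection{Placing the Gadgets}

\subparagraph{Windows.}
For a window $I$, let $\gamma_I$ be the path that follows $I$ from end to end and makes a round trip through every pruned subtree attached to $I$ at a point that is not a node. If these subtrees have weight $u(I)$, then the excess of $\gamma_I$ is $\xi(I)=e(I)+2u(I)$. A point that is not a node lies in at most three windows, so $\sum_Iu(I)\leq3\Delta_0$. If $\xi(I)\geq\eps$, then $e(I)\geq\eps/2$ or $\xi(I)\leq4u(I)$. Consequently,
\begin{equation}\label{eq:excess}
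\sum_{I:\,\xi(I)\geq\eps}\xi(I)=O(\Delta).
\end{equation}
For every window with $\eps\leq\xi(I)\leq1$, add to $G$ the graph of Lemma~\ref{lem:straight} for $\gamma_I$. By~\eqref{eq:excess}, these graphs have total weight $O(\frac{\Delta}{\eps}\lge)$.

\subparagraph{The Marked Region.}
Let $Z$ consist of the nodes, the endpoints of the chosen bridges, and one point from each window with $\xi(I)>1$. Then $|Z|=O(\Delta)$. Let $W_0$ be the set of points of the core within tree distance $120$ of $Z$. Since there are $O(\Delta)$ strands, $W_0$ is a union of $O(\Delta)$ paths of length at most $1$. The maximality of the family of bridges implies that
\begin{equation}\label{eq:alone}
p,q\in T_0\setminus W_0\ \text{ and }\ \|pq\|\leq15\quad\Longrightarrow\quad d_T(p,q)\leq60.
\end{equation}

Consider one of the paths that make up $W_0$. The points of $T_0\setminus W_0$ within Euclidean distance $7$ of it are pairwise within Euclidean distance $15$. By~\eqref{eq:alone}, they all lie in one subpath of a strand, of length at most $120$. Let $W_1$ be the union of $W_0$ and all these subpaths, and let $W=\pi^{-1}(W_1)$.

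The set $W$ has $O(\Delta)$ components and weight $O(\Delta)$. A tree of weight $w$ contains at most $1+2w/\rho$ points at pairwise tree distance at least $\rho$. So, for $\rho\leq1$, every subset of $W$ that is $\rho$-separated in the tree metric has $O(\Delta/\rho)$ points. The same then holds for the Euclidean metric.

Let $Q'$ be a maximal subset of $Q\cap W$ that is $\eps$-separated in the tree metric. It satisfies the hypotheses of Lemma~\ref{lem:butterfly}. Add the resulting graph, of weight $O(\Lambda\Delta)$, to $G$. This completes the construction and proves~(ii).

\subparagraph{Stretch Analysis.}
Let $a,b\in Q$ with $1\leq\|ab\|\leq5$. Then $\|\pi(a)\pi(b)\|\leq7$.

Suppose first that $\pi(a)$ or $\pi(b)$ lies in $W_0$. Then both lie in $W_1$, and so $a,b\in W$. Both $a$ and $b$ are within tree distance $\eps$ of $Q'$, and Lemma~\ref{lem:butterfly} gives~(iii).

Otherwise, $d_T(\pi(a),\pi(b))\leq60$ by~\eqref{eq:alone}. Both projections are far from all nodes, so they lie in a common window $I$, and $a,b\in\gamma_I$. We have $\xi(I)\leq1$, as otherwise $I\subset W_0$. If $\xi(I)\geq\eps$, then Lemma~\ref{lem:straight} gives~(iii). If $\xi(I)<\eps$, then $\gamma_I$ itself contains an $ab$-path of length at most $\|ab\|+\eps$. This completes the proof of Lemma~\ref{lem:scale}.

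\section{Lower Bounds}\label{sec:LB}

\subsection{Many Scales in the Plane}

The hard instance is a flattened Takagi curve. It bends by an angle of order $\sqrt\eps$ at each of $\Theta(1/\eps)$ scales. We show that distant scales cannot share any part of an emulator.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:light}]
Let $\theta=\sqrt{500\eps}$ and $J=\lfloor1/(8\theta^2)\rfloor$. Let $\varphi(t)$ be the distance from $t$ to the nearest integer, and define
\[
F(t)=\theta\sum_{j=0}^{J-1}2^{-j}\varphi(2^jt),\qquad S=\{(t,F(t)):t\in2^{-J}\mathbb{Z}\cap[0,1]\}.
\]
A dyadic interval $I$ of \emph{level} $j\leq J$ has length $|I|=2^{-j}$. It determines a chord of the graph of $F$, with slope $s_I$. For a uniformly random $I$ of level $j$, the slope is $\theta$ times a sum of $j$ independent random signs. The chords of level $J$ form a path through $S$, so $\|\MST(S)\|\leq\sqrt{1+\theta^2J}\leq2$.

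Call $I$ \emph{good} if its level is less than $J$ and $|s_I|\leq\frac12$. By Chebyshev's inequality, at least half of the intervals of each level less than $J$ are good. The chord of a good interval has length between $|I|$ and $1.12|I|$. Let $H$ be a $(1+\eps)$-emulator. For every good $I$, fix a shortest path in $H$ between the endpoints of the chord, and let $M_I$ be its middle third. Then $\sum_I\|M_I\|\geq J/6$. It suffices to show that each point of $H$ lies in $O(1)$ of the paths $M_I$.

Good intervals of a common level $j$ whose paths meet are within distance $O(2^{-j})$ of each other. So each level contributes $O(1)$ paths through a given point. Now suppose that $z\in M_I\cap M_{I'}$, where the level of $I'$ exceeds that of $I$ by $i\geq20$. Let $pq$ and $p'q'$ be the chords, directed from left to right, with lengths $\ell$ and $\ell'\leq1.12\cdot2^{-i}\ell$. Since both paths pass through $z$,
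\begin{equation}\label{eq:cross}
\|pq'\|+\|p'q\|\leq(1+\eps)(\ell+\ell')\leq\ell+\ell'+2\eps\ell.
\end{equation}

Each of $p'$ and $q'$ is within distance $(1+\eps)(\frac23\ell+\ell')\leq0.7\ell\leq0.8|I|$ of both $p$ and $q$. Hence $I'\subset I$, and $I'$ is at distance at least $0.2|I|$ from both ends of $I$. The term of $F$ with index equal to the level of $I$ lifts $q'$ by at least $0.2\theta|I|$ above the chord $pq$, and the later terms are nonnegative. So $q'$ is at distance at least $\theta\ell/7$ from the line $pq$. With $e=(q-p)/\ell$, this gives
\[
\|pq'\|\geq\langle q'-p,e\rangle+\frac{(\theta\ell/7)^2}{2\|pq'\|}\geq\langle q'-p,e\rangle+\frac{\theta^2\ell}{100}.
\]
We also have $\|p'q\|\geq\langle q-p',e\rangle$. The angle between the two chords is at most $|s_I-s_{I'}|\leq\theta i$, so $\langle q'-p',e\rangle\geq\ell'(1-\theta^2i^2/2)\geq\ell'-\theta^2\ell/200$. Altogether,
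\[
\|pq'\|+\|p'q\|\geq\ell+\langle q'-p',e\rangle+\frac{\theta^2\ell}{100}\geq\ell+\ell'+\frac{\theta^2\ell}{200}=\ell+\ell'+2.5\,\eps\ell.
\]
This contradicts~\eqref{eq:cross}. Hence $\|H\|=\Omega(J)=\Omega(\eps^{-1})$.
\end{proof}

\subsection{Biclique-Free Sets of Near Pairs}

\begin{lemma}\label{lem:biclique}
Let $A$ and $B$ be finite point sets, let $k\geq2$ and $\eta,D>0$, and let $\rho\colon B\to(0,D]$. Assume that the bipartite graph of all pairs $(x,y)\in A\times B$ with $\|xy\|\leq\rho(y)+\eta$ contains no $K_{k,k}$. Let $P$ be a set of pairs $(x,y)\in A\times B$ with $\eta\leq\|xy\|\leq\rho(y)$, and put
\[
\mu=\frac{|P|-k(|A|+|B|)}{k^2}.
\]
If $\eps\leq\eta/(2D)$, then every $(1+\eps)$-emulator $H$ for $A\cup B$ has at least $\mu/2$ edges and weight at least $\mu\eta/8$.
\end{lemma}
\begin{proof}
Let $p$ be a point of $H$, possibly inside an edge. Put $\alpha_p(x)=d_H(x,p)$ for $x\in A$, and $\beta_p(y)=d_H(p,y)-\rho(y)$ for $y\in B$. Say that $x\in A$ is \emph{close to $p$} if fewer than $k$ points $x'\in A$ satisfy $\alpha_p(x')\leq\alpha_p(x)$. Define closeness for $y\in B$ in the same way, using $\beta_p$. Fewer than $k$ points of $A$, and fewer than $k$ points of $B$, are close to any given $p$.

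Discard the pairs $(x,y)\in P$ in which $y$ is close to $x$ or $x$ is close to $y$. At least $k^2\mu$ pairs remain. Fix one of them, and a shortest $xy$-path $\gamma$ in $H$. Then $\eta\leq\|\gamma\|\leq\rho(y)+\eta/2$. For $p\in\gamma$, let
\[
A_p=\{x'\in A:\alpha_p(x')\leq\alpha_p(x)+\eta/4\},\qquad B_p=\{y'\in B:\beta_p(y')\leq\beta_p(y)+\eta/4\}.
\]
For $x'\in A_p$ and $y'\in B_p$, we have
\[
\|x'y'\|\leq\alpha_p(x')+\beta_p(y')+\rho(y')\leq\|\gamma\|-\rho(y)+\eta/2+\rho(y')\leq\rho(y')+\eta.
\]
Hence $|A_p|<k$ or $|B_p|<k$. Because the pair was not discarded, $|B_x|\geq k$ and $|A_y|\geq k$. Thus $|A_x|<k$ and $|B_y|<k$.

\smallskip\noindent\emph{Number of edges.}
Let $u$ be the last vertex of $\gamma$ with $|A_u|<k$, and let $v$ be the next vertex. Then $|B_v|<k$. So $x$ is close to $u$, and $y$ is close to $v$. Each oriented edge $uv$ arises in this way for fewer than $k^2$ pairs, which gives the first bound.

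\smallskip\noindent\emph{Weight.}
The sets $\{p:|A_p|<k\}$ and $\{p:|B_p|<k\}$ are nonempty and cover $\gamma$, so their closures have a common point $p^*$. Let $q\in\gamma$ be at distance less than $\eta/8$ from $p^*$. There is a point $p\in\gamma$ within distance $\eta/8$ of $q$ with $|A_p|<k$. Every $x'$ with $\alpha_q(x')\leq\alpha_q(x)$ lies in $A_p$, so $x$ is close to $q$. By the same argument, $y$ is close to $q$. These points $q$ form a subpath of length at least $\eta/8$. Each point of $H$ lies in fewer than $k^2$ of these subpaths, which gives the second bound.
\end{proof}

\subsection{Points and Lines over a Number Field}

\begin{proof}[Proof of Theorem~\ref{thm:curse}]
Fix a totally real number field of degree $m$; for example, a subfield of $\mathbb{Q}(\cos\frac{2\pi}{\ell})$ for a prime $\ell\equiv1\pmod{2m}$. Let $\sigma_1,\ldots,\sigma_m$ be its real embeddings. They map its ring of integers onto a lattice in $\R^m$. So, for $R\geq1$, the set $\mathcal{B}(R)$ of its integers $z$ with $\max_i|\sigma_i(z)|\leq R$ has size $\Theta(R^m)$.

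\smallskip\noindent\emph{Incidences.}
Take the \emph{points} $(u,v)\in\mathcal{B}(R)\times\mathcal{B}(2R^2)$ and the \emph{lines} $(a,b)\in\mathcal{B}(R)\times\mathcal{B}(R^2)$. A point and a line are \emph{incident} if $v=au+b$. There are $\Theta(R^{3m})$ points and lines. There are $\Theta(R^{4m})$ incidences, one for each choice of $u$, $a$ and $b$. Since we work in a field, the incidence graph contains no $K_{2,2}$.

Put $u_i=\sigma_i(u)/R$, $a_i=\sigma_i(a)/R$, $v_i=\sigma_i(v)/R^2$ and $b_i=\sigma_i(b)/R^2$. All these numbers lie in $[-2,2]$. Let
\[
q=\sum_{i=1}^m(v_i-a_iu_i-b_i)^2.
\]
The number $R^4q$ is the trace of $(v-au-b)^2$, so it is an integer. Hence $q=0$ for incident pairs, and $q\geq R^{-4}$ for all others. Expanding the squares gives $q=X_0+\langle X,Y\rangle$, where $X_0=\sum_iv_i^2$ and
\[
X=\big(1,\ (v_i,\,u_iv_i,\,u_i^2,\,u_i)_{i=1}^m\big),\qquad
Y=\Big(\sum_ib_i^2,\ (-2b_i,\,-2a_i,\,a_i^2,\,2a_ib_i)_{i=1}^m\Big).
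\]
Both vectors lie in $\R^{4m+1}\subset\R^d$ and have norm $O(1)$.

\smallskip\noindent\emph{Embedding.}
Let $t=\sqrt{X_0^2+\|X\|^2}-X_0$. Since $\|X\|\geq1$, we have $t=\Theta(1)$. Represent the point by $x=X/t$ and the line by $y=-Y$. Both maps are injective. Let $A$ and $B$ be their images, and let $\rho(y)=\sqrt{1+\|Y\|^2}$. From $\|X\|^2=t^2+2tX_0$ we obtain $\|x\|^2-1=2X_0/t$, and therefore
\[
\|xy\|^2-\rho(y)^2=\|x\|^2-1+2\langle x,Y\rangle=2q/t.
\]
Thus $\|xy\|=\rho(y)\geq1$ for incident pairs, and $\|xy\|>\rho(y)+\eta$ for all others, with $\eta=\Theta(R^{-4})$.

Apply Lemma~\ref{lem:biclique} with $k=2$, $D=O(1)$ and a suitable $R=\Theta(\eps^{-1/4})$, where $P$ is the set of incidences. Every $(1+\eps)$-emulator for $S=A\cup B$ has $\Omega(R^{4m})$ edges and weight $\Omega(R^{4m-4})$. In particular, its sparsity is $\Omega(R^m)$.

\smallskip\noindent\emph{Weight of the spanning tree.}
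For fixed $u$, the points $x$ form a Lipschitz image of $O(R^{2m})$ points in $[-2,2]^m$. Any $n$ points in this cube have a spanning tree of weight $O(n^{1-1/m})$, so these points have one of weight $O(R^{2m-2})$. There are $O(R^m)$ values of $u$, and the same argument applies to $B$. Hence $\|\MST(S)\|=O(R^{3m-2})$, and the lightness is $\Omega(R^{m-2})$.

For larger instances, place translates of $S$ along a line at a large constant spacing, and apply Lemma~\ref{lem:biclique} to their union.
\end{proof}

\subsection{Intrinsic Dimension}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:intrinsic}]
Planar sets are $(9,d)$-homogeneous, so the bound $\Omega(\eps^{-1})$ on the lightness follows from Theorem~\ref{thm:light}. For the other bounds, we perturb two orthogonal grids.

Let $\ell$ be a large integer, let $\Gamma=\{\frac1\ell,\frac2\ell,\ldots,1\}^d$, and put $N=\ell^d$ and $k=\lceil200\ln N\rceil$. For $g\in\Gamma$, choose independent uniformly random vectors $\sigma_g,\tau_g\in\{-1,1\}^{k^2}$, and let $\hat g=(g,\sqrt{d+1-\|g\|^2})\in\R^{d+1}$. Define
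\[
x_g=\Big(\hat g,\,0,\,\frac{\sigma_g}{\ell k}\Big),\qquad y_g=\Big(0,\,\hat g,\,\frac{\tau_g}{\ell k}\Big),
\]
and let $A=\{x_g:g\in\Gamma\}$ and $B=\{y_g:g\in\Gamma\}$.

The perturbations have norm $1/\ell$. So $A$ and $B$ are bi-Lipschitz images of $\Gamma$, with constants that depend only on $d$. Hence $S=A\cup B$ is $(K,d)$-homogeneous for large $K$, and $\|\MST(S)\|=O(N/\ell)$. Moreover,
\begin{equation}\label{eq:dist}
\|x_gy_h\|^2=2(d+1)+\frac{2}{\ell^2}-\frac{2\langle\sigma_g,\tau_h\rangle}{\ell^2k^2}.
\end{equation}

\smallskip\noindent\emph{Many near pairs.}
Let $P$ be the set of pairs with $\langle\sigma_g,\tau_h\rangle\geq k/2$. This inner product is symmetric, with second moment $k^2$ and fourth moment at most $3k^4$. By the Paley--Zygmund inequality, each pair is in $P$ with probability at least $\frac3{32}$. Hence $|P|\geq\frac3{64}N^2$ with probability at least $\frac3{64}$.

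\smallskip\noindent\emph{No large biclique.}
Fix $k$ indices $g$ and $k$ indices $h$, and let $U$ and $V$ be the sums of the corresponding vectors $\sigma_g$ and $\tau_h$. If all $k^2$ inner products are at least $k/4$, then $\langle U,V\rangle\geq k^3/4$. A sum $U_i$ of $k$ random signs satisfies $\mathbb{E}\,e^{sU_i}\leq e^{ks^2/2}$. Averaging over a Gaussian $s$ gives $\mathbb{E}\,e^{tU_i^2/2}\leq(1-tk)^{-1/2}$ for $0\leq t<1/k$. With $\lambda=1/(8k)$, we obtain
\[
\mathbb{E}\,e^{\lambda U_iV_i}\leq\mathbb{E}\,e^{\lambda^2kU_i^2/2}\leq(1-\tfrac1{64})^{-1/2}\leq e^{1/100}.
\]
The $k^2$ coordinates are independent, so $\Pr[\langle U,V\rangle\geq k^3/4]\leq e^{k^2/100-k^2/32}\leq e^{-k^2/50}$. By the union bound, the pairs with inner product at least $k/4$ contain a $K_{k,k}$ with probability at most $N^{2k}e^{-k^2/50}\leq N^{-2k}<\frac3{64}$.

\smallskip
Fix vectors for which $|P|\geq\frac3{64}N^2$ and there is no such biclique. Let $\rho$ and $\rho+\eta$ be the distances that correspond in~\eqref{eq:dist} to the inner products $k/2$ and $k/4$. Then $\rho=\Theta(1)$ and $\eta=\Theta(1/(\ell^2k))$. Lemma~\ref{lem:biclique} applies, with the constant function $\rho$, for a suitable $\ell=\Theta((\eps\lge)^{-1/2})$. Every $(1+\eps)$-emulator has $\Omega(N^2/k^2)$ edges and weight $\Omega(N^2/(\ell^2k^3))$. So its sparsity is $\Omega(\ell^d/k^2)=\widetilde\Omega(\eps^{-d/2})$, and its lightness is $\Omega(\ell^{d-1}/k^3)=\widetilde\Omega(\eps^{-(d-1)/2})$.
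\end{proof}

\section{Conclusion and Outlook}\label{sec:cons}

Allowing arbitrary Steiner points does not improve the worst-case lightness in the plane, but it brings $\R^3$ and $\R^4$ down to the planar bound, up to logarithmic factors. In higher dimensions the exponent must grow linearly, and we have determined it in terms of the intrinsic dimension.

The exact exponents in terms of the ambient dimension remain open: for lightness when $d\geq5$, and for sparsity when $d\geq2$. The lower bound of Theorem~\ref{thm:intrinsic} uses $\Theta(\log^2\frac1\eps)$ ambient dimensions, so it does not transfer to $\R^d$. We do not claim that either Theorem~\ref{thm:light} or Theorem~\ref{thm:curse} is tight for large $d$. It is also natural to ask for the largest dimension in which lightness $\Ot(\eps^{-1})$ is possible, and whether the logarithmic factors can be removed in $\R^3$. Finally, our bounds on lightness and sparsity come from different constructions. Can a single emulator attain both bounds of Theorem~\ref{thm:intrinsic}?

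\end{document}
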